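\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\XX}{\mathcal X}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Partial divisibility on graphs and inverse powers of spanning-tree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

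\begin{abstract}
Scott and Sokal asked for a structural description of the graphs $G$ whose spanning-tree polynomial $T_G$ has a completely monotone power $T_G^{-\beta}$, where $2\beta$ is not an integer. Small treewidth is known to be sufficient. We prove the converse: a family of graphs admits a common exponent of this kind if and only if it has bounded treewidth. In particular, no such exponent works for all planar graphs. For $1<\beta<3/2$, the first open range, we decide the question for every $3$-connected graph with two exceptions. The description extends to regular matroids. We also treat the parallel question for random cuts, and determine the supremum of the real chromatic roots in every proper minor-closed class up to an absolute factor. For graphs with no $K_t$ minor it has order $t\sqrt{\log t}$. Both questions parallel one studied by Baslingker and Dan for powers of completely monotone functions on lattices.
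\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an open convex cone in a finite-dimensional real vector space. A smooth function $f$ on $C$ is called \emph{completely monotone} (c.m.) if
\[
(-1)^m\,\partial_{u_1}\cdots\partial_{u_m}f\ge 0\quad\text{on } C,\qquad\text{for all } m\ge0 \text{ and } u_1,\dots,u_m\in C .
\]
By the Bernstein--Hausdorff--Widder--Choquet theorem, these are exactly the Laplace transforms of positive measures on the dual cone (see Section 2 of~\cite{SS}). Products, mixtures and pointwise limits of c.m.\ functions are c.m. Hence integer powers of a c.m.\ function are c.m. Whether a non-integer power is c.m.\ is a question of \emph{partial divisibility}: it asks whether one can add up a non-integer number of independent copies of a random object.

Baslingker and Dan~\cite{BD} studied this question for random sets and finite lattices, building on the theorem of FitzGerald and Horn~\cite{FH} on Hadamard powers. Their argument has two parts. To prove positivity they remove one point at a time, and write the power as an integral of products of c.m.\ functions. The resulting threshold depends on a local parameter of the lattice and not on its size. To prove sharpness they locate a standard object, whose admissible exponents are known, inside the given one. We study the same question for two random objects attached to a graph.

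\subsection{Inverse powers of spanning-tree polynomials}

The \emph{spanning-tree polynomial} of a finite connected graph $G$ with edge set $E$ is
\[
T_G(x)=\sum_{T}\ \prod_{e\in T}x_e ,
\]
where $T$ runs over the spanning trees of $G$. Put
\[
S_G=\{\beta>0: T_G^{-\beta}\text{ is c.m.\ on }(0,\infty)^E\},\qquad \GG_\beta=\{G:\beta\in S_G\}.
\]
The function $T_G^{-1/2}$ is a Gaussian integral, which describes the squared increments of the Gaussian free field on $G$. So $S_G$ contains $\frac12\N=\{\frac12,1,\frac32,\dots\}$, and its other elements describe the partial divisibility of these squared increments. The case of a triangle goes back to Szeg\H o~\cite{Sz}. The basic sets of exponents are the \emph{Wallach sets}
\[
W_r=\tfrac12\N\,\cup\,\big(\tfrac{r-1}2,\infty\big),\qquad r\ge1 .
\]

\begin{example}\label{ex:gindikin}
Gindikin's theorem~\cite{Gi,SS} states that, for $\beta>0$, the function $(\det X)^{-\beta}$ is c.m.\ on the cone of real positive definite $r\times r$ matrices if and only if $\beta\in W_r$. Scott and Sokal~\cite{SS} deduced that $S_{K_{r+1}}=W_r$.
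\end{example}

Scott and Sokal proved that each class $\GG_\beta$ is closed under minors and under parallel connection. They showed that $\GG_\beta$ consists of the graphs with no $K_3$ minor when $0<\beta<\frac12$, and of the graphs with no $K_4$ minor when $\frac12<\beta<1$. They left open the following \textbf{question}: what is the structure of the graphs in $\GG_\beta$ when $\beta>1$ and $\beta\notin\frac12\N$?

The closest later work is that of Salazar~\cite{Sa}, who gave a sufficient condition: if the treewidth $\tw(G)$ is at most $k$, then $S_G$ contains every $\beta>(k-1)/2$. The only necessary condition we know of in the literature is the exclusion of a complete minor, which comes from Example~\ref{ex:gindikin}. That condition puts no restriction on planar graphs once $\beta>1$. For related work on general hyperbolic polynomials, see~\cite{KMS,We}. We show in Theorem~\ref{thm:main} that a bound on the treewidth is also necessary.

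\subsection{Random cuts and chromatic roots}\label{sec:cuts}

Colour the vertices of a graph $G$ independently and uniformly with two colours, and let $\XX$ be the set of edges whose ends get different colours. Then $\mathbb P\{\XX\cap A=\emptyset\}=2^{-r(A)}$, where $r$ is the rank function of $G$. As in~\cite{BD}, let $\XX_\alpha$ denote a random set whose void probabilities are the $\alpha$-th powers of these numbers, if there is one. With $q=2^\alpha$, M\"obius inversion gives
\[
\mathbb P\{\XX_\alpha=E\setminus F\}=\sum_{A\supseteq F}(-1)^{|A\setminus F|}q^{-r(A)}=q^{-|V(G)|}P(G/F,q),
\]
where $P$ is the chromatic polynomial. Since $P(H-e,q)=P(H,q)+P(H/e,q)$, the set $\XX_\alpha$ exists if and only if $P(H,q)\ge0$ for every minor $H$ of $G$.

For a proper minor-closed class $\CC$ of simple graphs, let $\rho(\CC)$ be the supremum of the real chromatic roots of its members. Let $d(\CC)$ be the largest minimum degree of a member. Woodall~\cite{Wo} and Thomassen~\cite{Th} proved that
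\begin{equation}\label{eq:woodall}
\rho(\CC)\le d(\CC).
\end{equation}
The argument is implicit in Oxley~\cite{Ox}; see the survey~\cite{Ja}.

\begin{example}
Let $\CC_t$ be the class of graphs with no $K_t$ minor. The graph $K_{t-1}$ shows that $\rho(\CC_t)\ge t-2$, and equality holds for $t=3,4$. In general $d(\CC_t)$ has order $t\sqrt{\log t}$ by~\cite{Ko,Tn}, while the integer chromatic roots in $\CC_t$ are $O(t\log\log t)$ by~\cite{DP}.
\end{example}

This leads to our second \textbf{question}: is $\rho(\CC)$ governed by the complete graphs in $\CC$, or is~\eqref{eq:woodall} of the right order? Theorem~\ref{thm:chromatic} shows that~\eqref{eq:woodall} is always of the right order.

\subsection{General set-up of vector configurations}

A \emph{configuration} is a finite family $\vv=(v_e)_{e\in E}$ of vectors spanning a real vector space $V$. After choosing a basis of $V$, put
\[
A_\vv(x)=\sum_{e\in E}x_e\,v_ev_e^T,\qquad S(\vv)=\{\beta>0:(\det A_\vv)^{-\beta}\text{ is c.m.\ on }(0,\infty)^E\}.
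\]
A change of basis multiplies the determinant by a positive constant, so it does not affect $S(\vv)$.

For a connected graph $G$, let $\eps_a$ denote the standard basis vectors of $\R^{V(G)}$, and let $V$ be the subspace of vectors with coordinate sum zero. Put $v_{ab}=\eps_a-\eps_b$ for each edge $ab$. The matrix-tree theorem gives $S(\vv)=S_G$. More generally, let $M$ be a regular matroid, and let $\vv$ be the columns of a totally unimodular representation of full row rank. By the Cauchy--Binet formula, $\det A_\vv$ is the basis polynomial $B_M(x)=\sum_B\prod_{e\in B}x_e$. In this case we write $S_M$ for $S(\vv)$.

We say that $\vv$ has \emph{width at most $k$} if there are subspaces $U_1,\dots,U_s$ of $V$, each of dimension at most $k$, such that:
\begin{enumerate}
\item every $v_e$ lies in some $U_j$;
\item for every $j\ge2$ there is $i<j$ with $U_j\cap(U_1+\dots+U_{j-1})\subseteq U_i$.
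\end{enumerate}
Width is our local parameter. It is analogous to the number of covering elements in~\cite{BD}.

\section{Main results}

The results are grouped in four subsections. The first deals with the question of Scott and Sokal, the second with configurations and matroids, and the third with chromatic roots. The fourth gives examples in which all admissible exponents can be found.

\subsection{Results on spanning-tree polynomials:}

Part (1) of the following theorem is Salazar's result~\cite{Sa}. Parts (2) and (3) are new.

\begin{theorem}\label{thm:main}
Let $\beta>0$ with $\beta\notin\frac12\N$, and put $k=\lceil 2\beta\rceil$. Let $G$ be a connected graph.
\begin{enumerate}
\item If $\tw(G)\le k$, then $G\in\GG_\beta$.
\item If $G\in\GG_\beta$, then $\tw(G)\le Ck^{10}$, where $C$ is an absolute constant. The bound improves to $12k+19$ if $G$ is planar, and to $C_Hk$ if $G$ excludes a fixed graph $H$ as a minor.
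\item Some planar graph of treewidth $k+1$ does not belong to $\GG_\beta$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) give the following description at once.

\begin{corollary}\label{cor:dichotomy}
For a family $\CC$ of connected graphs, the following are equivalent.
\begin{enumerate}
\item $\CC\subseteq\GG_\beta$ for some $\beta\notin\frac12\N$.
\item $\CC\subseteq\GG_\beta$ for all sufficiently large $\beta$.
\item $\CC$ has bounded treewidth.
\end{enumerate}
In particular, $T_G^{-\beta}$ is c.m.\ for all connected planar $G$ only when $\beta\in\frac12\N$.
\end{corollary}

So the pattern found in~\cite{SS}, where one complete graph is excluded, fails for every $\beta>1$ outside $\frac12\N$. In the first open range we can be much more precise. Let $V_8$ be the $8$-cycle together with its four long diagonals, and let $C_5\square K_2$ be the pentagonal prism.

\begin{theorem}\label{thm:first}
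Let $1<\beta<\frac32$, and let $G$ be a simple $3$-connected graph other than $V_8$ and $C_5\square K_2$. The following are equivalent.
\begin{enumerate}
\item $G\in\GG_\beta$.
\item $G$ has neither $K_5$ nor the octahedron $K_{2,2,2}$ as a minor.
\item $\tw(G)\le3$.
\end{enumerate}
\end{theorem}

\begin{remark}
By the closure properties proved in~\cite{SS}, membership in $\GG_\beta$ for $\beta>1$ is decided by the $3$-connected minors of a graph. So for $1<\beta<\frac32$ the class $\GG_\beta$ is determined except for the status of $V_8$ and $C_5\square K_2$, which we have not been able to decide. For larger $\beta$, Theorem~\ref{thm:main} identifies the governing parameter, but it does not give the list of excluded minors.
\end{remark}

\subsection{Results in the setting of vector configurations:}

The theorems above rest on two propositions. The first is the elimination step, and it extends~\cite{Sa} from graphs to configurations.

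\begin{proposition}\label{prop:width}
If $\vv$ has width at most $k$, where $k\ge1$, then $W_k\subseteq S(\vv)$.
\end{proposition}

The second locates a full cone of positive definite matrices in a quotient of $\vv$. This cone plays the role of the Boolean sub-lattice in~\cite{BD}.

\begin{proposition}\label{prop:face}
Let $u_1,\dots,u_m\in V$ be such that each $u_iu_i^T$ is a real linear combination of the matrices $v_ev_e^T$. Let $\pi$ be the quotient map from $V$ onto $V/\operatorname{span}(u_1,\dots,u_m)$, and let $r\ge1$ be the dimension of the quotient. If no non-zero quadratic form on the quotient vanishes at all the vectors $\pi(v_e)$, then $S(\vv)\subseteq W_r$.
\end{proposition}

Taking the $u_i$ from among the $v_e$ amounts to contracting edges. The gain over minors comes from allowing negative coefficients. If $a,b,c$ form a triangle and $u=2\eps_c-\eps_a-\eps_b$, then the parallelogram law gives
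\begin{equation}\label{eq:triangle}
uu^T=2v_{ac}v_{ac}^T+2v_{bc}v_{bc}^T-v_{ab}v_{ab}^T .
\end{equation}
The quotient by $u$ flattens the triangle, making $c$ the midpoint of $a$ and $b$.

Corollary~\ref{cor:dichotomy} extends to regular matroids. This includes the dual polynomials $\sum_T\prod_{e\notin T}x_e$.

\begin{theorem}\label{thm:matroid}
Let $\mathcal M$ be a family of regular matroids. If $\mathcal M$ has bounded branch-width, then $\bigcap_{M\in\mathcal M}S_M$ contains a half-line. Otherwise $\bigcap_{M\in\mathcal M}S_M=\frac12\N$.
\end{theorem}

\subsection{Results on chromatic roots:}

Complete graphs are not the main obstruction for random cuts either. Here the governing parameter is density.

\begin{theorem}\label{thm:chromatic}
There is an absolute constant $c>0$ such that every proper minor-closed class $\CC$ satisfies
\[
c\,d(\CC)\le\rho(\CC)\le d(\CC).
\]
In particular, the supremum of the real chromatic roots of graphs with no $K_t$ minor has order $t\sqrt{\log t}$.
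\end{theorem}

The upper bound is~\eqref{eq:woodall}, and the lower bound is new. It follows that the analogue of Hadwiger's conjecture for real arguments is false even up to a constant factor.

\subsection{Examples with explicit sets of exponents:}

The \emph{triangular grid} $\Delta_r$ has vertices $(i,j)$ with $0\le j\le i\le r$. It is the union of the triangles
\begin{equation}\label{eq:grid}
\{(i,j),\ (i+1,j),\ (i+1,j+1)\},\qquad 0\le j\le i\le r-1 .
\end{equation}
Although it is planar, it has the same exponents as $K_{r+1}$.

\begin{theorem}\label{thm:grid}
For $r\ge2$ we have $\tw(\Delta_r)=r$ and $S_{\Delta_r}=W_r$. Also $S_{K_{2,2,2}}=W_4$.
\end{theorem}

The geometric constructions behind this theorem are not ours. Colin de Verdi\`ere~\cite{CdV} used triangular grids to produce eigenvalues of large multiplicity. Belk and Connelly~\cite{BC} flattened a triangle of the octahedron to obtain a framework that cannot be realized in $\R^3$. See also~\cite{LV}. Proposition~\ref{prop:face} turns these constructions into obstructions to complete monotonicity.

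Our last result is a counterpart of the example in~\cite{BD} of a c.m.\ sequence whose only c.m.\ powers are the integer ones. By an $\alpha$-th convolution power of a non-negative random field we mean a non-negative field whose finite-dimensional Laplace transforms are the $\alpha$-th powers of the given ones.

\begin{theorem}\label{thm:gaussian}
Let $\phi$ be a centred Gaussian field on $\Z^2$ with non-degenerate finite-dimensional distributions, and let $\alpha>0$. The field $(\phi_a-\phi_b)^2$, indexed by the nearest-neighbour edges $ab$, has an $\alpha$-th convolution power if and only if $\alpha\in\N$.
\end{theorem}

\paragraph{\textit{Outline of the rest of the paper}}
Section~\ref{sec:props} contains the proofs of the two propositions. In Section~\ref{sec:main} we apply them to obtain Theorem~\ref{thm:grid}, and then deduce Theorems~\ref{thm:main} and~\ref{thm:first}. Theorems~\ref{thm:matroid} and~\ref{thm:gaussian} follow in Section~\ref{sec:matroid}. Section~\ref{sec:chromatic}, which proves Theorem~\ref{thm:chromatic}, can be read on its own.

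\section{Proofs of Propositions~\ref{prop:width} and~\ref{prop:face}}\label{sec:props}

We begin with the elimination step. A Schur complement removes one dimension, and a Gaussian integral plays a role like that of the integral formula used in~\cite{FH,BD}.

\begin{proof}[Proof of Proposition~\ref{prop:width}]
For a positive definite $N\times N$ matrix $X$ we have $(\det X)^{-1/2}=\pi^{-N/2}\int_{\R^N}e^{-g^TXg}\,dg$. Taking products gives $\frac12\N\subseteq S(\vv)$. Now let $\beta>(k-1)/2$.

Take $U_1,\dots,U_s$ as in the definition of width. Put $U_0=0$, $V_j=U_0+\dots+U_j$ and $U_j'=U_j\cap V_{j-1}$. We may assume that $U_j'$ has codimension at most $1$ in $U_j$. Indeed, we can insert just before $U_j$ the members of a complete flag from $U_j'$ to $U_j$, and this preserves both conditions in the definition.

Let $\Pi_j$ be the cone of positive semi-definite matrices with range $U_j$. It is open in its linear span. We show by induction on $j$ that
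\[
F_j(X_1,\dots,X_j)=\det(X_1+\dots+X_j)^{-\beta}
\]
is c.m.\ on $\Pi_1\times\dots\times\Pi_j$, where the determinant is taken on $V_j$. The induction starts with $F_0=1$. Suppose that the claim holds for $j-1$. Then
\begin{equation}\label{eq:ind}
F_{j-1}(X_1,\dots,X_{j-1})=\int\exp\Big(-\sum_{i<j}\tr(Y_iX_i)\Big)\,d\mu(Y),
\end{equation}
where $\mu$ is a positive measure and $Y_i$ is a positive semi-definite form on $U_i$.

Choose $p<j$ with $U_j'\subseteq U_p$. If $U_j'=U_j$, then $F_j$ is obtained from $F_{j-1}$ by replacing $X_p$ with $X_p+X_j$, so it is c.m. Otherwise let $m=\dim U_j'\le k-1$. Choose a basis of $V_j$ consisting of a vector of $U_j\setminus U_j'$, then a basis of $U_j'$, then further vectors of $V_{j-1}$. On $U_j$ write
\[
X_j=\begin{pmatrix}a&b^T\\ b&Z\end{pmatrix},\qquad a>0,\quad b\in\R^m .
\]
The matrix $Z-bb^T/a$ is positive semi-definite with range in $U_p$. The Schur complement formula gives, up to a positive constant,
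\[
F_j=a^{-\beta}\,F_{j-1}\big(X_1,\dots,X_p+Z-bb^T/a,\dots,X_{j-1}\big).
\]
By~\eqref{eq:ind}, it suffices to show that $a^{-\beta}\exp(-\tr Y(Z-bb^T/a))$ is c.m.\ on $\Pi_j$ for every positive semi-definite $m\times m$ matrix $Y$. Completing the square shows that this function equals
\[
\pi^{-m/2}\,a^{-(\beta-m/2)}\int_{\R^m}\exp\big(-a|g|^2-2g^TY^{1/2}b-\tr(YZ)\big)\,dg .
\]
The factor $a^{-(\beta-m/2)}$ is c.m.\ because $\beta>m/2$. The integrand is $\exp(-\tr(MX_jM^T))$, where $M$ is the $m\times(m+1)$ matrix $(g\ \ Y^{1/2})$. It is c.m.\ because $X_j\mapsto\tr(MX_jM^T)$ is linear and non-negative on $\Pi_j$. This completes the induction.

Finally, assign each $e$ to one index $j$ with $v_e\in U_j$, and let $X_j(x)$ be the sum of $x_ev_ev_e^T$ over the elements assigned to $j$. Fix $I_j\in\Pi_j$. For $\eta>0$ the function $x\mapsto F_s(X_1(x)+\eta I_1,\dots,X_s(x)+\eta I_s)$ is c.m.\ on $(0,\infty)^E$. Letting $\eta\to0$ gives $\beta\in S(\vv)$.
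\end{proof}

To use negative coefficients as in~\eqref{eq:triangle}, we have to leave the positive orthant. The next lemma allows this. It is a case of a continuation principle from~\cite{SS}, and we include the short proof.

\begin{lemma}\label{lem:extend}
Let $\beta\in S(\vv)$, and let $\mu$ be the positive measure with Laplace transform $(\det A_\vv)^{-\beta}$ on $(0,\infty)^E$. Then
\[
(\det A_\vv(x))^{-\beta}=\int e^{-\langle x,y\rangle}\,d\mu(y)
\]
for every $x\in\R^E$ such that $A_\vv(x)$ is positive definite.
\end{lemma}

\begin{proof}
Fix $x^0\in(0,\infty)^E$ and put $x^t=x^0+t(x-x^0)$. The matrix $A_\vv(x^t)$ is positive definite for $t$ in an open interval containing $[0,1]$. So $h(t)=(\det A_\vv(x^t))^{-\beta}$ is real analytic there. The function $g(t)=\int e^{-\langle x^t,y\rangle}d\mu(y)$ is the two-sided Laplace transform of a positive measure on $\R$, and $g=h$ near $0$.

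Let $t_0>0$ be the right endpoint of the interval on which $g$ converges. By Landau's theorem (see Chapter II of~\cite{Wi}), if $t_0$ is finite then it is a singular point of $g$. If $t_0\le1$, then $g=h$ on $[0,t_0)$, and $h$ continues $g$ analytically past $t_0$. This is impossible. Hence $t_0>1$ and $g(1)=h(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:face}]
Let $\beta\in S(\vv)$ and put $\ww=(\pi(v_e))_{e\in E}$. We first show that $\beta\in S(\ww)$.

By assumption, $R=\sum_iu_iu_i^T$ equals $A_\vv(c)$ for some $c\in\R^E$. Let $z$ be the dimension of the span of the $u_i$, and choose a basis of $V$ whose first $z$ vectors span this subspace. Then $R$ is zero outside its leading $z\times z$ block $R_0$, and $R_0$ is positive definite. The complementary diagonal block of $A_\vv(x)$ is $A_\ww(x)$. Therefore
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}t^{-z}\det(A_\vv(x)+tR)=\det R_0\cdot\det A_\ww(x).
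\end{equation}
For $x\in(0,\infty)^E$ and $t>0$, the matrix $A_\vv(x+tc)=A_\vv(x)+tR$ is positive definite. Lemma~\ref{lem:extend} gives
\[
\det(A_\vv(x)+tR)^{-\beta}=\int e^{-\langle x,y\rangle}\,e^{-t\langle c,y\rangle}\,d\mu(y).
\]
Since $\mu$ is carried by $[0,\infty)^E$, this is c.m.\ in $x$ for every $t>0$. Now~\eqref{eq:limit} shows that $\beta\in S(\ww)$.

The assumption on quadratic forms says that the linear map $A_\ww$ is onto the space of symmetric $r\times r$ matrices. Let $L$ be a linear right inverse of $A_\ww$. By Lemma~\ref{lem:extend} applied to $\ww$, there is a positive measure $\nu$ such that
\[
(\det X)^{-\beta}=\int e^{-\langle LX,y\rangle}\,d\nu(y)\qquad\text{for all positive definite } X.
\]
If $Q$ is positive definite, then $\det(I+tQ)^{-\beta}$ stays bounded as $t\to\infty$. This forces $\langle LQ,y\rangle\ge0$ for $\nu$-almost every $y$. Differentiating under the integral, we see that $(\det X)^{-\beta}$ is c.m.\ on the positive definite cone. By Gindikin's theorem, $\beta\in W_r$.
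\end{proof}

\section{Proofs of Theorems~\ref{thm:grid}, \ref{thm:main} and~\ref{thm:first}}\label{sec:main}

We first record what Proposition~\ref{prop:width} says about graphs. Take a tree decomposition of $G$ whose bags have at most $k+1$ vertices. Root the tree, and list the bags $B_1,\dots,B_s$ so that each bag comes after its parent. Let $U_j$ consist of the vectors of $V$ supported on $B_j$. Then $\dim U_j\le k$, and every $v_e$ lies in some $U_j$. A vector in $U_j\cap(U_1+\dots+U_{j-1})$ is supported on $B_j\cap(B_1\cup\dots\cup B_{j-1})$, which is contained in the parent of $B_j$. Hence
\begin{equation}\label{eq:tw}
\tw(G)\le k\quad\Longrightarrow\quad W_k\subseteq S_G .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
We first show that $S_{\Delta_r}\subseteq W_r$, by flattening all the triangles~\eqref{eq:grid}. Put
\[
u_{i,j}=2\eps_{(i,j)}-\eps_{(i+1,j)}-\eps_{(i+1,j+1)},\qquad0\le j\le i\le r-1 .
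\]
By~\eqref{eq:triangle}, these vectors satisfy the first assumption of Proposition~\ref{prop:face}. They are linearly independent, as one sees by looking at the smallest $i$ that occurs in a relation. So the quotient has dimension $\binom{r+2}2-1-\binom{r+1}2=r$.

For $0\le j<i\le r$, let $h_{i,j}=\pi(\eps_{(i,j+1)}-\eps_{(i,j)})$ be the image of a horizontal edge. The other two edges of the triangle~\eqref{eq:grid} have images $\pm\frac12h_{i+1,j}$. The relation $\pi(u_{i,j+1}-u_{i,j})=0$ reads
\[
h_{i,j}=\tfrac12\,(h_{i+1,j}+h_{i+1,j+1}),\qquad 0\le j<i<r .
\]
Put $e_j=h_{r,j}$ for $0\le j\le r-1$. Iterating the last relation gives
\begin{equation}\label{eq:binomial}
h_{r-\ell,j}=2^{-\ell}\sum_{a=0}^{\ell}\binom{\ell}{a}e_{j+a},\qquad \ell,j\ge0,\quad j+\ell\le r-1 .
\end{equation}
Thus $e_0,\dots,e_{r-1}$ span the quotient, and so they form a basis of it.

Suppose that a quadratic form with symmetric matrix $(Q_{ab})$ in this basis vanishes at all the vectors~\eqref{eq:binomial}. The case $\ell=0$ gives $Q_{jj}=0$ for all $j$. Let $\ell\ge1$, and suppose that $Q_{ab}=0$ whenever $|a-b|<\ell$. Then the value of the form at $h_{r-\ell,j}$ is $2\cdot4^{-\ell}Q_{j,j+\ell}$, so $Q_{j,j+\ell}=0$. By induction $Q=0$, and Proposition~\ref{prop:face} gives $S_{\Delta_r}\subseteq W_r$.

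Next we show that $\tw(\Delta_r)\le r$. For $0\le j\le i\le r-1$ consider the set
\[
B_{i,j}=\{(i+1,0),\dots,(i+1,j+1)\}\cup\{(i,j),\dots,(i,i)\},
\]
which has $i+3$ elements and contains the triangle~\eqref{eq:grid}. In lexicographic order, the sets containing a given vertex are consecutive. Delete the corners $(r,0)$ and $(r,r)$ from all these sets. Every $B_{r-1,j}$ contains $(r,0)$, so all the sets now have at most $r+1$ elements. They form a path decomposition of $\Delta_r$ minus the two corners. Each corner has exactly two neighbours, which are adjacent and have not been deleted. So it can be restored with a new bag of size $3\le r+1$.

By~\eqref{eq:tw} we obtain $S_{\Delta_r}=W_r$. Since $W_{r-1}\not\subseteq W_r$, the same implication rules out $\tw(\Delta_r)\le r-1$.

It remains to treat the octahedron. Call its vertices $a,a',b,b',c,c'$, where the non-edges are $aa'$, $bb'$ and $cc'$. Take the quotient by $u=2\eps_c-\eps_a-\eps_b$, which has dimension $4$. For a vertex $z$ put $p_z=\pi(\eps_z-\eps_c)$. The points $p_a,p_b,p_c$ are distinct and lie on a line.

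Suppose that a quadratic form $Q$ vanishes at the images of all twelve edges. Since $Q(p_a-p_b)=0$, the function $y\mapsto Q(y-p_{a'})$ is affine on this line. It vanishes at $p_b$ and $p_c$, hence also at $p_a$. The same argument applies to $b'$ and $c'$. So $Q(p_y-p_z)=0$ for all vertices $y,z$, and polarization gives $Q=0$. By Proposition~\ref{prop:face}, $S_{K_{2,2,2}}\subseteq W_4$. The two bags obtained by omitting $a$ and by omitting $a'$ show that $\tw(K_{2,2,2})\le4$, so equality holds by~\eqref{eq:tw}.
\end{proof}

For Theorem~\ref{thm:main} we use three forms of the excluded grid theorem. If $G$ does not have the $g\times g$ square grid as a minor, then:
\begin{itemize}
\item $\tw(G)=O(g^{10})$ in general~\cite{CT};
\item $\tw(G)\le6g-5$ if $G$ is planar~\cite{RST};
\item $\tw(G)=O_H(g)$ if $G$ excludes a fixed graph $H$ as a minor~\cite{DH}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
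We have $(k-1)/2<\beta<k/2$. Hence $\beta\in W_k$ and $\beta\notin W_{k+1}$. Part (1) follows from~\eqref{eq:tw}. By Theorem~\ref{thm:grid}, the planar graph $\Delta_{k+1}$ has treewidth $k+1$ and is not in $\GG_\beta$. This proves part (3).

For part (2), we check that $\Delta_r$ is a minor of the $(2r+2)\times(2r+2)$ square grid. Number the rows from $0$ and the columns from $-r$ to $r+1$. Represent $(i,j)$ by the two vertices of row $i$ in columns $2j-i$ and $2j-i+1$. These pairs are disjoint and connected, and the three pairs representing a triangle~\eqref{eq:grid} are mutually adjacent.

Since $\GG_\beta$ is closed under minors, a graph in $\GG_\beta$ has no $\Delta_{k+1}$ minor. It therefore has no $g\times g$ grid minor with $g=2k+4$. The three bounds quoted above now give part (2).
\end{proof}

For Theorem~\ref{thm:first} we use the following structure theorem from~\cite{BC}. Every simple graph with no $K_5$ minor and no $K_{2,2,2}$ minor is a subgraph of a graph obtained by successively gluing pieces along cliques of size at most $2$, where each piece is $V_8$, or $C_5\square K_2$, or a graph of treewidth at most $3$.

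\begin{proof}[Proof of Theorem~\ref{thm:first}]
We have $\beta\in W_3$ and $\beta\notin W_4$. So (3) implies (1) by~\eqref{eq:tw}. By Example~\ref{ex:gindikin} and Theorem~\ref{thm:grid}, neither $K_5$ nor $K_{2,2,2}$ belongs to $\GG_\beta$. Hence (1) implies (2).

Assume (2) and apply the structure theorem. As $G$ is $3$-connected, it lies within a single piece. The graphs $V_8$ and $C_5\square K_2$ are connected and cubic, so they have no proper subgraph of minimum degree at least $3$. Since $G$ is neither of them, the piece containing $G$ has treewidth at most $3$. This gives (3).
\end{proof}

\section{Proofs of Theorems~\ref{thm:matroid} and~\ref{thm:gaussian}}\label{sec:matroid}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $M$ have branch-width at most $w$, where $w\ge1$, and let $\vv$ represent it. Then there is a tree with maximum degree at most $3$ and leaves labelled by the elements of $M$, with the following property. Each edge $f$ of the tree splits the elements into two sides, and the spans of the two sides meet in a subspace $\Gamma_f$ of dimension at most $w$.

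To the leaf labelled $e$ attach the span of $v_e$. To an internal node attach the sum of the spaces $\Gamma_f$ over the edges $f$ at that node. These spaces have dimension at most $3w$, and $\Gamma_f$ is contained in the spaces at both ends of $f$. Moreover, the space at any node on one side of $f$ lies in the span of the elements on that side.

Root the tree and list the nodes so that each comes after its parent. Let $f$ join a node to its parent. All earlier nodes are on the parent's side of $f$. So the space at the node meets the sum of the earlier spaces inside $\Gamma_f$, which is contained in the space at the parent. Thus $\vv$ has width at most $3w$, and Proposition~\ref{prop:width} gives $W_{3w}\subseteq S_M$. This proves the first assertion.

For the second, note that $S_M\subseteq S_{M'}$ for every minor $M'$ of $M$. This is clear for the removal of a loop or a coloop. For any other element $e$ it follows by letting $x_e\to0$ or $x_e\to\infty$ in $B_M=B_{M\setminus e}+x_eB_{M/e}$.

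Geelen, Gerards and Whittle~\cite{GGW} proved that, for every finite field and every $g$, each matroid representable over that field and of large enough branch-width has the cycle matroid of the $g\times g$ grid as a minor. Regular matroids are binary. So if $\mathcal M$ has unbounded branch-width, then the cycle matroid of every $\Delta_r$ is a minor of some member. By Theorem~\ref{thm:grid},
\[
\tfrac12\N\subseteq\bigcap_{M\in\mathcal M}S_M\subseteq\bigcap_{r\ge2}W_r=\tfrac12\N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
If $\alpha\in\N$, add $\alpha$ independent copies of the field. Conversely, suppose that the $\alpha$-th power exists. Let $G\subset\Z^2$ be a square grid with $N+1$ vertices, and fix a vertex $o$ of $G$. The vector $(\phi_a-\phi_o)_{a\ne o}$ has a density proportional to $e^{-g^TKg}$ for some positive definite $K$. In the basis $(\eps_a-\eps_o)_{a\ne o}$ of $V$ we get
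\[
\mathbb E\exp\Big(-\sum_{ab\in E}x_{ab}(\phi_a-\phi_b)^2\Big)=\Big(\frac{\det(K+A_\vv(x))}{\det K}\Big)^{-1/2}.
\]
So $\det(K+A_\vv(x))^{-\alpha/2}$ is c.m. Since $t^{-N}\det(K+A_\vv(tx))\to T_G(x)$ as $t\to\infty$, it follows that $\alpha/2\in S_G$. Square grids have unbounded treewidth, so Corollary~\ref{cor:dichotomy} gives $\alpha\in\N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:chromatic}}\label{sec:chromatic}

The standard object in this section is a nearly complete graph. Put $\delta=10^{-3}$. Call a simple graph on $n$ vertices \emph{nearly complete} if each vertex is non-adjacent to at most $\delta n$ others. We first show that the chromatic polynomial of such a graph changes sign as that of $K_n$ does, for arguments up to $n/2$. The first step of the proof is a standard zero-free estimate; compare~\cite{Cs}.

\begin{lemma}\label{lem:sign}
Let $H$ be nearly complete on $n\ge10$ vertices, and let $q\in\Z+\frac12$ with $0<q\le n/2$. Then $P(H,q)$ is non-zero and has the sign of $(-1)^{n+1}\sin\pi q$. In particular, $H$ has a real chromatic root larger than $n/2-2$.
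\end{lemma}

\begin{proof}
For $U\subseteq V(H)$ let $\sigma_U(z)=\sum_k s_k(U)z^k$, where $s_k(U)$ counts the partitions of $U$ into $k$ independent sets. Put $R=5\delta n=n/200$. Fix a complex number $z$ with $|z|\ge R$, and let $f(U)=z^{-|U|}\sigma_U(z)$, so that $f(\emptyset)=1$. Considering the block $I$ that contains a given $v\in U$, we get
\[
f(U)=f(U\setminus\{v\})+\sum_{I}z^{1-|I|}f(U\setminus I),
\]
where $I$ runs over the independent subsets of $U$ with $v\in I$ and $|I|\ge2$.

We claim that $f(U)\ne0$ and $|f(U)/f(U\setminus\{v\})-1|\le\frac12$ for all $v\in U$. If this holds for smaller sets, then $|f(U\setminus I)|\le2^{|I|-1}|f(U\setminus\{v\})|$. There are at most $(\delta n)^j/j!$ sets $I$ of size $j+1$. Hence
\[
\Big|\frac{f(U)}{f(U\setminus\{v\})}-1\Big|\le\sum_{j\ge1}\frac1{j!}\Big(\frac{2\delta n}{R}\Big)^j=e^{2/5}-1<\frac12,
\]
which proves the claim by induction. Writing $\sigma=\sigma_{V(H)}$, we conclude that
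\begin{equation}\label{eq:sigma}
|\sigma(z)|\le(3R/2)^n\quad\text{for }|z|=R,\qquad(-1)^n\sigma(-x)\ge(x/2)^n\quad\text{for real }x\ge R .
\end{equation}

Now $P(H,q)=\sum_k s_k(V(H))\,\Gamma(q+1)/\Gamma(q+1-k)$. Apply Hankel's formula $1/\Gamma(s)=\frac1{2\pi i}\int e^zz^{-s}dz$ to each term. As contour take the circle $|z|=R$ together with the two sides of $(-\infty,-R]$. This gives
\[
\frac{P(H,q)}{\Gamma(q+1)}=\frac1{2\pi i}\int_{|z|=R}e^z\sigma(z)z^{-q-1}\,dz-\frac{\sin\pi q}{\pi}\int_R^\infty e^{-x}\sigma(-x)x^{-q-1}\,dx .
\]
By~\eqref{eq:sigma}, the first term has modulus at most $e^R(3/2)^nR^{n-q}$. The second term, including its minus sign, has the sign of $(-1)^{n+1}\sin\pi q$. Restricting its integral to $[n,n+1]$ shows that its modulus is at least $\pi^{-1}e^{-n-1}2^{-n}n^{n-q-1}$. Since $n-q\ge n/2$, the ratio of these two bounds is at most
\[
\pi e\,n\Big(\frac{3e^{1.005}}{\sqrt{200}}\Big)^n<\pi e\,n\,(0.58)^n<1 .
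\]
So the second term determines the sign. The interval $(n/2-2,n/2]$ contains two consecutive points of $\Z+\frac12$, and $P(H,\cdot)$ has a root between them.
\end{proof}

Next we find a nearly complete minor of linear size. Statements of this kind are known; see~\cite{Ng}, and~\cite{Ko,Tn} for the method. We give a proof for completeness. It uses Mader's theorem that a graph of average degree at least $4\kappa$ has a $\kappa$-connected subgraph (see Section 1.4 of~\cite{Di}).

\begin{lemma}\label{lem:dense}
There are absolute constants $c_1>0$ and $d_0$ such that every simple graph of minimum degree $d\ge d_0$ has a nearly complete minor with at least $c_1d$ vertices.
\end{lemma}

\begin{proof}
Put $m=8\lfloor d/16\rfloor$. Among the non-empty simple minors $F$ with $|E(F)|\ge m|V(F)|$, choose a minimal one. By minimality, $|E(F)|=m|V(F)|$, no vertex is isolated, and every edge lies in at least $m$ triangles. Some vertex has degree at most $2m$, and its neighbourhood induces a graph of minimum degree at least $m$. By Mader's theorem, this graph has an $(m/4)$-connected subgraph $J$. Note that $J$ has at most $2m$ vertices and minimum degree at least $m/4$.

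Put $s=64$ and $n=\lfloor m/(400s)\rfloor$. Choose disjoint $s$-element subsets $R_1,\dots,R_n$ of $V(J)$ uniformly at random. For $i\ne j$, a given vertex of $R_i$ has no neighbour in $R_j$ with probability at most $(7/8)^s\le\delta/4$. So we can fix the sets in such a way that at most $\delta n^2/4$ ordered pairs $(R_i,R_j)$ with $i\neq j$ have no edge between them.

We now enlarge the $R_i$ to disjoint connected sets. Deleting fewer than $m/8$ vertices from $J$ leaves a connected graph of minimum degree at least $m/8$. That graph has diameter less than $48$, because a shortest path with $48$ edges would contain $17$ vertices with disjoint neighbourhoods, and $17m/8>2m$. We can therefore join one vertex of each $R_i$ to its other vertices, one path at a time. Each path has fewer than $48$ edges, and its interior avoids all the sets $R_j$ and all earlier paths. The process never uses more than $48sn<m/8$ vertices, so it can be completed.

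Contracting the connected sets gives a minor on $n$ vertices. Fewer than $n/2$ of its vertices are non-adjacent to more than $\delta n/2$ others. Deleting them leaves a nearly complete minor with at least $n/2$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
The upper bound is~\eqref{eq:woodall}. Let $d=d(\CC)$. If $d$ exceeds a suitable absolute constant, then Lemmas~\ref{lem:dense} and~\ref{lem:sign} give a member of $\CC$ with a real chromatic root larger than $c_1d/2-2\ge c_1d/4$. For smaller $d\ge1$, the class contains $K_2$, which has the chromatic root $1$. If $d=0$ there is nothing to prove. So the lower bound holds with a small enough absolute constant $c$. The last assertion follows because $d(\CC_t)$ has order $t\sqrt{\log t}$~\cite{Ko,Tn}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} J.~S. Baslingker and B. Dan, \emph{Partial divisibility of random sets and powers of completely monotone functions}, arXiv preprint, December 2023.

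\bibitem{BC} M. Belk and R. Connelly, \emph{Realizability of graphs}, Discrete Comput. Geom. 37 (2007), 125--137.

\bibitem{CT} J. Chuzhoy and Z. Tan, \emph{Towards tight(er) bounds for the excluded grid theorem}, J. Combin. Theory Ser. B 146 (2021), 219--265.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Multiplicities of eigenvalues and tree-width of graphs}, J. Combin. Theory Ser. B 74 (1998), 121--146.

\bibitem{Cs} P. Csikv\'ari, \emph{Two remarks on the adjoint polynomial}, European J. Combin. 33 (2012), 583--591.

\bibitem{DP} M. Delcourt and L. Postle, \emph{Reducing linear Hadwiger's conjecture to coloring small graphs}, J. Amer. Math. Soc. 38 (2025), 481--507.

\bibitem{DH} E.~D. Demaine and M. Hajiaghayi, \emph{Linearity of grid minors in treewidth with applications through bidimensionality}, Combinatorica 28 (2008), 19--36.

\bibitem{Di} R. Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

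\bibitem{FH} C.~H. FitzGerald and R.~A. Horn, \emph{On fractional Hadamard powers of positive definite matrices}, J. Math. Anal. Appl. 61 (1977), 633--642.

\bibitem{GGW} J. Geelen, B. Gerards and G. Whittle, \emph{Excluding a planar graph from $\mathrm{GF}(q)$-representable matroids}, J. Combin. Theory Ser. B 97 (2007), 971--998.

\bibitem{Gi} S.~G. Gindikin, \emph{Invariant generalized functions in homogeneous domains}, Funct. Anal. Appl. 9 (1975), 50--52.

\bibitem{Ja} B. Jackson, \emph{Zeros of chromatic and flow polynomials of graphs}, J. Geom. 76 (2003), 95--109.

\bibitem{Ko} A.~V. Kostochka, \emph{Lower bound of the Hadwiger number of graphs by their average degree}, Combinatorica 4 (1984), 307--316.

\bibitem{KMS} K. Kozhasov, M. Micha{\l}ek and B. Sturmfels, \emph{Positivity certificates via integral representations}, arXiv preprint, 2019.

\bibitem{LV} M. Laurent and A. Varvitsiotis, \emph{Positive semidefinite matrix completion, universal rigidity and the Strong Arnold Property}, Linear Algebra Appl. 452 (2014), 292--317.

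\bibitem{Ng} T.~H. Nguyen, \emph{Linear-sized minors with given edge density}, arXiv preprint, 2022.

\bibitem{Ox} J.~G. Oxley, \emph{Colouring, packing and the critical problem}, Quart. J. Math. Oxford 29 (1978), 11--22.

\bibitem{RST} N. Robertson, P. Seymour and R. Thomas, \emph{Quickly excluding a planar graph}, J. Combin. Theory Ser. B 62 (1994), 323--348.

\bibitem{Sa} D.~S.~P. Salazar, \emph{Bounded treewidth and complete monotonicity for Scott--Sokal spanning-tree polynomials}, arXiv:2606.26275, 2026.

\bibitem{SS} A.~D. Scott and A.~D. Sokal, \emph{Complete monotonicity for inverse powers of some combinatorially defined polynomials}, Acta Math. 213 (2014), 323--392.

\bibitem{Sz} G. Szeg\H o, \emph{\"Uber gewisse Potenzreihen mit lauter positiven Koeffizienten}, Math. Z. 37 (1933), 674--688.

\bibitem{Tn} A. Thomason, \emph{An extremal function for contractions of graphs}, Math. Proc. Cambridge Philos. Soc. 95 (1984), 261--265.

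\bibitem{Th} C. Thomassen, \emph{The zero-free intervals for chromatic polynomials of graphs}, Combin. Probab. Comput. 6 (1997), 497--506.

\bibitem{We} D. Wei, \emph{Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity}, arXiv:2609.31592, 2026.

\bibitem{Wi} D.~V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\bibitem{Wo} D.~R. Woodall, \emph{The largest real zero of the chromatic polynomial}, Discrete Math. 172 (1997), 141--153.

\end{thebibliography}

\end{document}
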